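\documentclass{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Lower Bounds on the Sub-Packetization of Nonlinear MSR Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum storage regenerating (MSR) codes are maximum distance separable (MDS) codes whose
repair bandwidth meets the cut-set bound. Known high-rate constructions have exponential
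sub-packetization, and Alrabiah and Guruswami proved that this is necessary when encoding and
repair are linear. Their theorem leaves open whether nonlinear codes can meet the cut-set bound
with small nodes.

We prove that they cannot. Every MSR code with $k$ data nodes, $r\ge2$ parity nodes and node
alphabet $\F_p^\ell$, where $p\ge k$ is prime, satisfies $\ell\ge r^{k/(12r)-1}$, with no
assumption on its encoding or repair functions. For $p\ge k+2r$, this determines the least
sub-packetization to be $r^{\Theta(1+k/r)}$. Over an arbitrary finite alphabet the bound loses
a logarithmic factor in the exponent: for fixed $r$, each node must store $2^{\Omega(k/\log k)}$
bits. The proof turns the repair functions into congruences of a finite loop and linearizes the
functions of low degree on this loop.
\end{abstract}

\section{Introduction}

A distributed storage system protects a file by encoding $k$ data packets into $n=k+r$ packets
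and placing them on $n$ nodes. Each packet is an element of a finite alphabet $\Sigma$. The code
is \emph{maximum distance separable} (MDS) if any $k$ nodes determine the file. When one node
fails, each remaining node sends a message computed from its own packet, and the lost packet is
rebuilt from these messages. Their total length is the \emph{repair bandwidth}. In an array code
a packet is a vector over a finite field, and its length $\ell$ is the \emph{sub-packetization}.

\noindent\textbf{MSR codes.}
Dimakis \emph{et al.}~\cite{dimakis} showed that the repair bandwidth of an MDS code is at least
$(n-1)/r$ packets. This is the \emph{cut-set bound}, and a code that attains it at every node is
a \emph{minimum storage regenerating} (MSR) code. Such codes exist for all $k$ and $r$. For
example, Ye and Barg~\cite{yebarg} constructed linear MSR codes with $\ell=r^{\lceil n/r\rceil}$.
At high rate, however, all known constructions need very large packets.

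\noindent\textbf{Lower bounds for linear codes.}
Tamo, Wang and Bruck~\cite{twb} reduced optimal linear repair to a problem about invariant
subspaces. Building on this, Goparaju, Tamo and Calderbank~\cite{gtc} proved
$\ell\ge\exp(\Omega(\sqrt{k/r}))$, and Alrabiah and Guruswami~\cite{ag} proved
$\ell\ge\exp((k-1)(r-1)/(2r^2))$. Tight bounds are known for linear codes whose helpers send
uncoded symbols~\cite{twb,bvk}. These results concern one end of a broader question.

\begin{openproblem}[{after \cite[Open Problem 9]{survey}}]
How do repair bandwidth, sub-packetization and field size constrain one another in general
vector MDS codes?
\end{openproblem}

For $r=\ell=2$, Zhang, Li and Hu~\cite{zlh} proved that the average repair bandwidth is at least
$5k/4$ symbols and gave asymptotically matching codes. Further bounds for fixed $\ell$ appear
in~\cite{liuwu,wu,zlh2}. All of these results assume linear encoding and linear repair.

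\noindent\textbf{Nonlinear codes.}
Linearity can be a real restriction. Nonlinear network codes can outperform linear
ones~\cite{dfz}, and Con and Tamo~\cite{contamo} found nonlinear repair schemes for
Reed--Solomon codes that beat every linear scheme. In the other direction, Li~\cite{li} showed
that a repair scheme for a Reed--Solomon code that meets the cut-set bound exactly can be made
linear over the prime field. Sun~\cite{sun} studied arbitrary repair of scalar linear $[4,2]$
codes. In these three works the code itself is linear. To our knowledge, no previous result
excludes nonlinear MSR codes with two parity nodes and packets of $\mathrm{poly}(k)$ bits. The
method of~\cite{ag} does not apply directly. It exhibits exponentially many independent maps in
a space of dimension $\ell^2$, whereas the space of all maps on $\F_p^\ell$ has dimension
$\ell p^\ell$.

\subsection{Our Contributions}

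We bound the packet size of every MSR code. The alphabet is any finite set with at least two
elements, and the encoding and repair functions are arbitrary.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $r\ge2$, and suppose that a $(k+r,k)$ MSR code over $\Sigma$ exists. Let $p_0$
be the smallest prime factor of $|\Sigma|$, let $\ell$ be the largest exponent in the prime
factorization of $|\Sigma|$, and put $h=\lceil\log_{p_0}k\rceil$. Then
\begin{equation}\label{eq:main}
  \log_r\ell\ \ge\ \frac{k}{12rh}-\ln(h+1).
\end{equation}
\end{theorem}

For $\Sigma=\F_p^\ell$ with $p$ prime, the parameter $\ell$ is the usual sub-packetization. For
nonlinear codes it must be counted over the prime field, because any MSR code over $\F_p^\ell$
can be relabeled as a nonlinear code with sub-packetization $r$ over $\F_{p^{\ell/r}}$.

\begin{corollary}\label{cor:tight}
Let $k\ge3$, $r\ge2$, and let $p\ge k+2r$ be prime. The {\bf least sub-packetization} $\ell^*$
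of a $(k+r,k)$ MSR array code over $\F_p$, linear or not, satisfies
\[
  r^{\frac{k}{12r}-1}\ \le\ \ell^*\ \le\ r^{\frac kr+2}.
\]
The lower bound holds for every prime $p\ge k$.
\end{corollary}

\begin{corollary}\label{cor:bits}
Fix $r\ge2$. The {\bf least packet size} $\log_2|\Sigma|$ of a $(k+r,k)$ MSR code over any
finite alphabet lies between $2^{\Omega(k/\log k)}$ and $2^{O(k)}$.
\end{corollary}

The bound $5k/4$ of~\cite{zlh} exceeds the cut-set bound by an amount proportional to the code
length. An excess of this order, with a smaller constant, occurs for all fixed $r$ and $\ell$
and for nonlinear codes.

\begin{corollary}\label{cor:bw}
Let $p$ be prime, $r\ge2$ and $r\mid\ell$. Let $k_0\ge3$ be the least value of $k$ that violates
\eqref{eq:main} for $\Sigma=\F_p^\ell$. Let $\cC$ be any $(n=k+r,k)$ MDS code over $\F_p^\ell$
with $k\ge k_0$. Let $\beta_i$ be the minimum repair bandwidth of node $i$, in $\F_p$-symbols,
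when every helper sends a whole number of symbols. Then the {\bf avg-min repair bandwidth}
satisfies
\[
  \frac1n\sum_{i=1}^n\beta_i\ \ge\ (n-1)\left(\frac{\ell}{r}+\frac1{2(k_0+r)^2}\right).
\]
\end{corollary}

Thus nonlinearity saves at most a constant factor in the exponent over large prime fields. In
small characteristic, including the binary case, a factor of order $\log k$ in the exponent
remains undetermined.

Section~\ref{sec:model} defines the model and extracts an algebraic structure from an MSR code.
Section~\ref{sec:limits} proves the lower bounds. Section~\ref{sec:tight} compares them with
known codes, and Section~\ref{sec:conclusion} lists the remaining questions.

\section{Nonlinear MDS Codes and Their Repair Schemes}\label{sec:model}

We write $[n]=\{1,\dots,n\}$ and assume $k\ge3$ and $r=n-k\ge2$.

\noindent\textbf{MDS codes.}
An $(n,k)$ MDS code over $\Sigma$ is a set $\cC\subseteq\Sigma^n$ whose projection to any $k$
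coordinates is a bijection onto $\Sigma^k$. Its codewords have the form
$(x,P_1(x),\dots,P_r(x))$ with $x\in\Sigma^k$. Each $P_a$ is bijective in any one variable when
the other variables are fixed.

\noindent\textbf{Repair schemes and repair bandwidth.}
A repair scheme for node $i$ consists of functions $\varphi_{ij}$ on $\Sigma$, one for each
$j\ne i$, such that $c_i$ is a function of $(\varphi_{ij}(c_j))_{j\ne i}$ for $c\in\cC$. Its
bandwidth is $\sum_{j\ne i}\log|\varphi_{ij}(\Sigma)|$.

Choose a set $R$ of $r$ helpers and fix the packets of the other $k-1$ helpers. The remaining
codewords are parametrized by $c_i\in\Sigma$, and the map
\begin{equation}\label{eq:inject}
  \Sigma\longrightarrow\prod_{j\in R}\varphi_{ij}(\Sigma),\qquad
  c_i\longmapsto(\varphi_{ij}(c_j))_{j\in R},
\end{equation}
is injective. Averaging over $R$ gives the cut-set bound $\frac{n-1}r\log|\Sigma|$. The code is
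MSR if every node has a scheme with this bandwidth. In such a scheme, \eqref{eq:inject} is a
bijection for every $R$. Since $n-1>r$, it follows that
$|\varphi_{ij}(\Sigma)|=|\Sigma|^{1/r}$ for every $j$.

\noindent\textbf{Loops and congruences.}
A \emph{loop} is a set with a binary operation $+$ and a two-sided identity $0$, such that all
left and right translations are bijective. The operation need not be associative or commutative.
All loops below are finite. A \emph{polynomial operation} of a loop is an operation built by
composition from variables, constants and $+$.

Let $x-y$ be the unique $w$ with $w+y=x$. For a loop with $N$ elements, $x-y$ is obtained from
$x$ by adding $y$ on the right $N!-1$ times, so subtraction is a polynomial operation. So is
\[
  m(x,y,z)=(x-y)+z,\qquad\text{which satisfies}\qquad m(x,y,y)=x,\quad m(y,y,z)=z.
\]

An operation \emph{preserves} an equivalence relation if the class of its value depends only on
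the classes of its arguments. The \emph{join} $\alpha\vee\alpha'$ is the smallest equivalence
relation containing $\alpha$ and $\alpha'$. An operation that preserves two relations preserves
their join.

A \emph{congruence} is an equivalence relation preserved by $+$, and hence by all polynomial
operations. The quotient by a congruence is a loop. Elements $x,y$ are congruent exactly when
$x-y$ lies in the class of $0$, so all classes have the same size. For congruences $\alpha$ and
$\alpha'$, the relations $x\,\alpha\,y\,\alpha'\,z$ imply $x\,\alpha'\,m(x,y,z)\,\alpha\,z$.
Hence $\alpha\vee\alpha'$ relates $x$ to $z$ exactly when $x\,\alpha\,y\,\alpha'\,z$ for some $y$.

The next lemma is a nonlinear version of the normal form in~\cite{twb}.

\begin{lemma}\label{lem:structure}
Suppose that an $(n,k)$ MSR code over $\Sigma$ exists, and let $I=\{3,\dots,k\}$. There are a
loop $(\Sigma,+,0)$, congruences $K_i$ $(i\in I)$, and maps $\Phi_{i,a}:\Sigma\to\Sigma$
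$(i\in I,\ a\in[r])$ such that
\begin{enumerate}
\item[(a)] $\Phi_{j,a}$ preserves $K_i$ whenever $j\ne i$;
\item[(b)] $x\mapsto(\Phi_{i,a}(x)\bmod K_i)_{a\in[r]}$ is a bijection from $\Sigma$ onto
$(\Sigma/K_i)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may permute the alphabet of each node separately. First arrange that $(0,\dots,0)$ is a
codeword for some $0\in\Sigma$. Let $x^{(j)}\in\Sigma^k$ have $x$ in position $j$ and $0$
elsewhere. Relabel the parity nodes so that $P_a(x^{(1)})=x$, and then the nodes $j=2,\dots,k$
so that $P_1(x^{(j)})=x$. These relabelings fix $0$. Define
\[
  x+y=P_1(x,y,0,\dots,0),\qquad \Phi_{j,a}(x)=P_a(x^{(j)}).
\]
Then $(\Sigma,+,0)$ is a loop.

Fix $i\in I$, and take $R$ in \eqref{eq:inject} to be the set of parity nodes. The inverse of
this bijection is computed by the decoder. The bijection therefore depends on the other data
nodes only through their messages. In other words,
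\begin{equation}\label{eq:align}
  \varphi_{i,k+a}(P_a(x))\text{ is determined by }x_i\text{ and }
  (\varphi_{ij}(x_j))_{j\in[k]\setminus\{i\}}.
\end{equation}
Let $K_i$ be the partition of $\Sigma$ into the fibers of $\varphi_{i1}$. Applied to the inputs
$x^{(1)}$, statement \eqref{eq:align} shows that $\varphi_{i,k+a}$ is a function of
$\varphi_{i1}$. The two functions take equally many values, so they have the same fibers. The
inputs $x^{(j)}$ show in the same way that $\varphi_{ij}$ and $\varphi_{i,k+1}$ have the same
fibers for $j\in[k]\setminus\{i\}$. Thus every helper sends the $K_i$-class of its packet. Now
\eqref{eq:align} shows that $K_i$ is a congruence and gives (a). The bijectivity of
\eqref{eq:inject} gives (b).
\end{proof}

We fix this structure, take $\ell$ as in Theorem~\ref{thm:main}, and put
\[
  L=\log_r\ell .
\]
For $T\subseteq I$, let $\cP_T$ be the set of operations on $\Sigma$ built by composition from
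variables, constants, $+$, and the maps $\Phi_{i,a}$ with $i\in T$. Every operation in $\cP_T$
preserves $K_i$ for all $i\in I\setminus T$.

The following lemma parallels the estimates for repair subspaces in~\cite{twb,gtc}.

\begin{lemma}\label{lem:join}
If $R\subseteq I$ and $|R|>L$, then $\bigvee_{i\in R}K_i$ has only one class.
\end{lemma}

\begin{proof}
Let $\alpha$ be a join of congruences $K_j$ with $j\ne i$, where the empty join is equality.
Consider
\[
  \Sigma\longrightarrow(\Sigma/(\alpha\vee K_i))^r,\qquad
  x\longmapsto(\Phi_{i,a}(x)\bmod\alpha\vee K_i)_{a\in[r]}.
\]
By Lemma~\ref{lem:structure}(b), this map is onto and its fibers have equal size. By
Lemma~\ref{lem:structure}(a), each fiber is a union of $\alpha$-classes. Hence
$|\Sigma/(\alpha\vee K_i)|^r$ divides $|\Sigma/\alpha|$. If $\bigvee_{i\in R}K_i$ has $c$
classes, induction shows that $c^{r^{|R|}}$ divides $|\Sigma|$. Since $r^{|R|}>\ell$, this forces
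$c=1$.
\end{proof}

\section{Fundamental Limits}\label{sec:limits}

For a prime $p$, let $\cG$ be the $\F_p$-space of all functions $\Sigma\to\F_p$ modulo constant
functions. Let $H_i\subseteq\cG$ consist of the functions that are constant on each $K_i$-class.
These are the functions computable from the message that a helper sends to node $i$.

We first find a space $X\subseteq\cG$ that has large intersections with the $H_i$. We then show
that functions of degree less than $p$, for a suitable notion of degree, cannot form such a
space. Finally, we pass from degree $p$ to degree $p^h\ge k$ in $h$ rounds, and use
Lemma~\ref{lem:join} to handle all higher degrees.

\subsection{Linear Relations Among the Repair Messages}

An operation on a loop is \emph{absorbing} if its value is $0$ whenever one of its arguments is
$0$. Absorbing polynomial operations are a standard tool in the theory of higher
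commutators~\cite{am}; see~\cite{aichinger} for congruence lattices that force nilpotency. We
prove directly what is needed here.

\begin{lemma}\label{lem:seed}
If $|I|>rL$, then there are a prime $p$ dividing $|\Sigma|$ and a nonzero subspace
$X\subseteq\cG$ such that
\[
  \frac1{|I|}\sum_{i\in I}\dim(X\cap H_i)\ \ge\ \frac{\dim X}{r}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: a minimal quotient.}
Put $t=|I|/r>L$ and $s(\alpha)=\log|\Sigma/\alpha|$. Let $\theta$ be a congruence that is maximal
subject to
\[
  s(\theta)>0,\qquad \sum_{i\in I}s(\theta\vee K_i)\ge t\,s(\theta).
\]
It exists because the equality relation satisfies both conditions. We work in the loop
$\Lambda=\Sigma/\theta$. Let $\bar K_i$ be its congruence induced by $\theta\vee K_i$, and let
$N_i$ be the $\bar K_i$-class of $0$.

Let $N\ne\{0\}$ be the class of $0$ of a congruence of $\Lambda$, and let
$\alpha\supsetneq\theta$ be the corresponding congruence of $\Sigma$. Write $n_i(N)$ for the
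number of $\bar K_i$-classes that meet $N$. By the description of joins in
Section~\ref{sec:model}, we have $\log n_i(N)=s(\theta\vee K_i)-s(\alpha\vee K_i)$. Maximality
gives $\sum_i s(\alpha\vee K_i)\le t\,s(\alpha)$. Therefore
\begin{equation}\label{eq:dense}
  \sum_{i\in I}\log n_i(N)\ \ge\ t\log|N|.
\end{equation}
Each term is at most $\log|N|$, and it is zero if $N\subseteq N_i$. Applying this to an
intersection of the congruences $\bar K_i$, we obtain
\begin{equation}\label{eq:meet}
  \bigcap_{i\in R}N_i=\{0\}\qquad\text{whenever }|I\setminus R|\le L.
\end{equation}

\textbf{Step 2: absorbing operations of large arity vanish.}
Fix $d\ge|I|$ and put $j_0=|I|-\lfloor L\rfloor$. We prove the following by downward induction on
$j=j_0,\dots,0$: every $d$-ary absorbing polynomial operation $f$ of $\Lambda$ vanishes whenever
$x_1\in N_{i_1},\dots,x_j\in N_{i_j}$ for distinct indices $i_1,\dots,i_j$.

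For $j=j_0$, the value $f(x)$ lies in each $N_{i_a}$, since $f$ is absorbing and preserves
$\bar K_{i_a}$. It is zero by \eqref{eq:meet}.

Let $j<j_0$, let $i\notin\{i_1,\dots,i_j\}$, and let $y\in\Lambda$. The operation
\[
  f(x_1,\dots,x_{j+1}+y,\dots,x_d)-f(x_1,\dots,y,\dots,x_d)
\]
is absorbing. By induction it vanishes when, in addition, $x_{j+1}\in N_i$. So $f(x)$, as a
function of $x_{j+1}$, is constant on the $\bar K_i$-classes. This holds for more than $L$
indices $i$. By Lemma~\ref{lem:join}, $f(x)$ does not depend on $x_{j+1}$, and hence it is zero.
The case $j=0$ says that $f$ is identically zero.

\textbf{Step 3: a homomorphism into the center.}
The identity map is a nonzero absorbing operation. By Step~2, there is a nonzero absorbing
polynomial operation $f$ of largest arity $d$. Put $z=f(x_1,\dots,x_d)$. The expressions
\[
  (z+y)-(y+z),\qquad ((z+y)+y')-(z+(y+y')),
\]
and the two associators with $z$ in the other positions, are absorbing operations of more than
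$d$ variables. They vanish, so every value of $f$ commutes and associates with all elements of
$\Lambda$. For the same reason,
\[
  f(x+x',x_2,\dots,x_d)-\big(f(x,x_2,\dots,x_d)+f(x',x_2,\dots,x_d)\big)=0.
\]
Fixing $x_2,\dots,x_d$ suitably gives a nonzero endomorphism $\eta$ of $\Lambda$ that is a
polynomial operation. Its image is an abelian group. Let $e$ be the exponent of this group, let
$p$ be a prime factor of $e$, and replace $\eta$ by $(e/p)\eta$. The image is now a nonzero
$\F_p$-space $N$. The prime $p$ divides $|\Sigma|$, because $N$ is isomorphic to a quotient of
$\Sigma$.

For $z,z'\in N$ we have $z+(z'+x)=(z+z')+x$ and $(z+x)+(z'+x')=(z+z')+(x+x')$. Thus the sets
$N+x$ are the classes of a congruence, and \eqref{eq:dense} applies with
$n_i(N)=|N/(N\cap N_i)|$.

Let $X$ consist of the functions $\chi\circ\eta$ with $\chi\in\Hom(N,\F_p)$, pulled back to
$\Sigma$. Then $\dim X=\dim N$. Since $\eta$ preserves $\bar K_i$, we have $\chi\circ\eta\in H_i$
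whenever $\chi$ vanishes on $N\cap N_i$. Hence $\dim(X\cap H_i)\ge\log_p n_i(N)$, and
\eqref{eq:dense} completes the proof.
\end{proof}

\subsection{Sparse Systems of Subspaces}

From now on $p$ is a fixed prime, and vector spaces are finite-dimensional over $\F_p$. A
\emph{system} is a space $Y$ with an indexed family of subspaces $Y_i$. A subspace $W$ inherits
the family $W\cap Y_i$, and a quotient inherits the images of the $Y_i$. A \emph{morphism} is a
linear map $Y\to Y'$ that sends each $Y_i$ into $Y'_i$. We regard $\cG$ as a system with the
subspaces $H_i$.

\begin{definition}[\bf Sparse system]
A system $Y$ is $\tau$-sparse on an index set $B$ if
$\sum_{i\in B}\dim(W\cap Y_i)\le\tau\dim W$ for every subspace $W\subseteq Y$.
\end{definition}

\begin{remark}\label{rem:ext}
If $\psi:Y\to Y'$ is a morphism, then
$\dim(W\cap Y_i)\le\dim(W\cap\ker\psi\cap Y_i)+\dim(\psi(W)\cap Y'_i)$. So $Y$ is $\tau$-sparse
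whenever $\ker\psi$ and $Y'$ are. In particular, direct sums of $\tau$-sparse systems are
$\tau$-sparse.
\end{remark}

The next proof uses the idea of Alrabiah and Guruswami~\cite{ag} of counting linear maps that
respect the subspaces. We combine it with a random sampling estimate, similar in spirit to
those for matroids~\cite{karger}.

\begin{lemma}\label{lem:linear}
Let $V$ be a system indexed by $B$, with $\dim V\le\ell$. Let $A_i$ be the set of linear maps
$V\to V$ that send $V_j$ into itself for every $j\in B\setminus\{i\}$. Suppose that
\begin{equation}\label{eq:hall}
  \dim(W\cap V_i)\le\frac{\dim W}{r}
  \qquad\text{for all }i\in B\text{ and all }A_i\text{-invariant subspaces }W.
\end{equation}
Then $V$ is $2L$-sparse on $B$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:hall} extends to $A_i$-invariant subspaces of $V^s$, with $V_i^s$ in place
of $V_i$. This follows by induction on $s$, using the kernel and the image of a coordinate
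projection.

Assume $V\ne0$. Choose a nonzero subspace $N$ that maximizes
$\mu=\sum_{i\in B}\dim(N\cap V_i)/\dim N$, and put $N_i=N\cap V_i$. We must show that
$\mu\le2L$. By maximality, every subspace $U\subseteq N$ satisfies
\begin{equation}\label{eq:quot}
  \sum_{i\in B}\dim\big((N_i+U)/U\big)\ \ge\ \mu\dim(N/U).
\end{equation}

For $J\subseteq B$ and $U\subseteq N$, let $E(J,U)$ be the space of linear maps $\psi:N\to V$
such that $\psi(U)=0$ and $\psi(N_j)\subseteq V_j$ for all $j\in J$. Write $e(J,U)$ for its
dimension. Let $i\in J$ and $J'=J\setminus\{i\}$. Restriction to $N_i$ maps $E(J',U)$ onto an
$A_i$-invariant subspace of $\Hom(N_i,V)$, with kernel $E(J',U+N_i)$. The preimage of
$\Hom(N_i,V_i)$ is $E(J,U)$. Hence
\[
  e(J,U)\ \le\ \frac1r\,e(J',U)+\Big(1-\frac1r\Big)e(J',U+N_i).
\]

Let $R\subseteq B$ omit each index independently with probability $q$. Put
$N_R=\sum_{i\in R}N_i$ and $c(q)=\E\dim(N/N_R)$. The inclusion of $N$ in $V$ belongs to $E(B,0)$,
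and $e(\emptyset,U)=\dim V\cdot\dim(N/U)$. Iterating the recursion therefore gives
\[
  1\le e(B,0)\le\ell\,c(1/r).
\]
Differentiating the expectation and using \eqref{eq:quot}, we get
\[
  q\,c'(q)=\E\sum_{i\in B}\dim\big((N_i+N_R)/N_R\big)\ \ge\ \mu\,c(q).
\]
So $c(q)q^{-\mu}$ is nondecreasing on $(0,1]$, and $c(1/r)\le r^{-\mu}c(1)\le r^{-\mu}\ell$. It
follows that $r^\mu\le\ell^2$.
\end{proof}

\subsection{Linearization Below the Characteristic}

Let $\cM$ be the space of functions $\nu:\Sigma\to\F_p$ with $\sum_x\nu(x)=0$. It is the dual of
$\cG$, and it is spanned by the differences $\one_x-\one_y$ of point indicators. For $g\in\cG$,
an operation $f$ of arity $d\ge1$, and $\nu_1,\dots,\nu_d\in\cM$, put
\[
  \langle g;f,\nu_1,\dots,\nu_d\rangle
  =\sum_{x\in\Sigma^d}g(f(x))\,\nu_1(x_1)\cdots\nu_d(x_d).
\]

\begin{definition}[\bf Degree]
For $B\subseteq I$ and $d\ge0$, let $\cG_B^d$ be the space of all $g\in\cG$ such that
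$\langle g;f,\nu_1,\dots,\nu_{d+1}\rangle=0$ for all $(d+1)$-ary $f\in\cP_B$ and all
$\nu_1,\dots,\nu_{d+1}\in\cM$. A function on an arbitrary finite loop has degree at most $d$ if
it satisfies the same condition for all polynomial operations $f$ of that loop.
\end{definition}

Since $\cP_B$ contains the constants, we have $0=\cG_B^0\subseteq\cG_B^1\subseteq\cdots$. Each
$\cG_B^d$ is closed under composition with unary operations in $\cP_B$. Hence $\cP_B$ preserves
the relation ``$g(x)=g(y)$ for all $g\in\cG_B^d$''. The same remarks apply to any finite loop and
its polynomial operations.

We use the standard fact that a map between $\F_p$-spaces is an ordinary polynomial map of degree
at most $d$ exactly when its $(d+1)$-fold finite differences vanish. It suffices to take the
directions of these differences from a spanning set.

The next lemma is a loop analogue of the additive part of Lazard's correspondence for $p$-groups
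of class less than $p$~\cite{lazard}. Kompatscher and Mayr~\cite{km} prove a related result on
simpler operations inside nilpotent loops.

\begin{lemma}\label{lem:lazard}
Let $\Omega$ be a finite loop whose points are separated by the functions $\Omega\to\F_p$ of
degree at most $p-1$. Then some binary polynomial operation makes $\Omega$ an $\F_p$-vector space
with zero element $0$.
\end{lemma}

\begin{proof}
Let $F_d$ be the space of functions of degree at most $d$ that vanish at $0$. Let $\equiv_d$ be
the congruence ``$g(x)=g(y)$ for all $g\in F_d$''. For $d=0,\dots,p-1$, we construct a binary
polynomial operation that has two-sided identity $0$ on $\Omega$ and makes $\Omega/{\equiv_d}$ an
$\F_p$-space. For $d=0$ we take $+$. The case $d=p-1$ proves the lemma.

Let $\oplus$ be the operation constructed for $d-1$. Let $\bar x$ denote the image of $x$ in the
vector space $Q=\Omega/{\equiv_{d-1}}$. Call an ordinary polynomial \emph{admissible} if all its
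monomials have degree between $2$ and $d$. The zero polynomial is admissible.

\textbf{Step 1: the failure of additivity.}
Let $g\in F_d$, and let $*$ be either $+$ or $\oplus$. For fixed $y$, the function
$x\mapsto g(x*y)-g(x*0)$ has degree at most $d-1$. The same is true with the two variables
exchanged. Hence $g(x*y)-g(x)-g(y)$ depends only on $(\bar x,\bar y)$, and it vanishes when
$\bar x=0$ or $\bar y=0$. Applying this to $(x-y)+y$ and $(x-y)+z$ gives
\begin{equation}\label{eq:affine}
  g(m(x,y,z))=g(x)-g(y)+g(z)\qquad\text{whenever }\bar x=\bar y.
\end{equation}
For the operation $\oplus$, write
\[
  g(x\oplus y)=g(x)+g(y)+c_g(\bar x,\bar y).
\]
Consider a $(d+1)$-fold difference of $c_g$ in directions of the form $(\bar v,0)$ or
$(0,\bar v)$. It is a signed sum of three expressions $\langle g;f,\nu_1,\dots,\nu_{d+1}\rangle$,
where $f$ is built from $\oplus$ and constants, and each $\nu_a$ has the form $\one_v-\one_0$. It
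therefore vanishes, and $c_g$ has degree at most $d$. Since $c_g$ vanishes on $Q\times0$ and
$0\times Q$, it is admissible.

\textbf{Step 2: a change of coordinates.}
Let $\lambda\in[p-1]$ generate $\F_p^*$, and let
$\sigma(x)=(\cdots(x\oplus x)\oplus\cdots)\oplus x$, with $\lambda$ copies of $x$. Then
$\overline{\sigma(x)}=\lambda\bar x$ and $g(\sigma(x))=\lambda g(x)+e_g(\bar x)$, where
$e_g(v)=\sum_{j=1}^{\lambda-1}c_g(jv,v)$ is admissible.

We have $\lambda^a\ne\lambda$ for $2\le a\le p-1$. Working with one homogeneous part at a time,
we find an admissible $q_g$ such that $\lambda q_g(v)-q_g(\lambda v)=e_g(v)$. Put
$\tilde g(x)=g(x)+q_g(\bar x)$. Then $\tilde g$ satisfies \eqref{eq:affine}, and
\[
  \tilde g(\sigma(x))=\lambda\tilde g(x),\qquad
  \tilde g(x\oplus y)=\tilde g(x)+\tilde g(y)+\tilde c_g(\bar x,\bar y)
\]
for an admissible $\tilde c_g$.

\textbf{Step 3: averaging.}
For $0\le j\le p-2$, let $z_j=\sigma^{p-1-j}(\sigma^j(x)\oplus\sigma^j(y))$. Each $\bar z_j$ is
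the vector sum of $\bar x$ and $\bar y$, and
\[
  \tilde g(z_j)=\tilde g(x)+\tilde g(y)
  +\lambda^{-j}\tilde c_g(\lambda^j\bar x,\lambda^j\bar y).
\]
Since $\sum_{j=0}^{p-2}\lambda^{j(a-1)}=0$ for $2\le a\le p-1$, we obtain
$\sum_j\tilde g(z_j)=-\tilde g(x)-\tilde g(y)$.

Define $w_0=z_0$ and $w_{j+1}=m(z_0,z_j,w_j)$. Then $s_0(x,y)=w_{p-1}$ is a polynomial operation
that does not depend on $g$ and induces the addition of $Q$. By \eqref{eq:affine},
\[
  \tilde g(s_0(x,y))=p\,\tilde g(z_0)-\sum_j\tilde g(z_j)=\tilde g(x)+\tilde g(y).
\]
The map $x\mapsto(\bar x,(\tilde g(x))_{g\in F_d})$ embeds $\Omega/{\equiv_d}$ in an
$\F_p$-space. It sends $0$ to $0$ and $s_0$ to addition, so its image is a subspace.

It remains to restore the identity element on $\Omega$. Put
\[
  s_1(x,y)=m(x,s_0(x,0),s_0(x,y)),\qquad s_2(x,y)=m(y,s_1(0,y),s_1(x,y)).
\]
Then $s_2$ agrees with $s_0$ modulo $\equiv_d$, and $s_2(x,0)=s_2(0,x)=x$ on $\Omega$. This
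completes the induction.
\end{proof}

\begin{lemma}\label{lem:low}
For every $B\subseteq I$, the system $\cG_B^{p-1}$ is $2L$-sparse on $B$.
\end{lemma}

\begin{proof}
Let $\theta$ be the relation ``$g(x)=g(y)$ for all $g\in\cG_B^{p-1}$''. The operations in $\cP_B$
and the functions in $\cG_B^{p-1}$ descend to $\Omega=\Sigma/\theta$. By
Lemma~\ref{lem:lazard}, a polynomial operation of the loop makes $\Omega$ an $\F_p$-space. In
this proof, $+$ denotes its vector addition. Since $|\Omega|$ divides $|\Sigma|$, we have
$\dim\Omega\le\ell$.

The congruence induced by $\theta\vee K_j$ is preserved by vector addition, so its classes are
the cosets of a subspace $U_j$. For $i\in B$, Lemma~\ref{lem:structure} shows that $\Phi_{i,a}$
preserves congruence modulo $U_j$ when $j\ne i$, and that
\begin{equation}\label{eq:onto}
  x\longmapsto(\Phi_{i,a}(x)+U_i)_{a\in[r]}\quad\text{maps $\Omega$ onto }(\Omega/U_i)^r.
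\end{equation}

The $p$-fold differences of each $g\in\cG_B^{p-1}$ vanish, so $g$ is an ordinary polynomial of
degree less than $p$. The same holds for $\Phi_{i,a}$ with $i\in B$. Indeed, let
$f(v_1,\dots,v_p)$ be its $p$-fold difference at a fixed point. This operation is absorbing and
is induced by a member of $\cP_B$. For every $g\in\cG_B^{p-1}$, we therefore have
\[
  0=\langle g;f,\one_{v_1}-\one_0,\dots,\one_{v_p}-\one_0\rangle=g(f(v_1,\dots,v_p))-g(0).
\]
These functions separate the points of $\Omega$, so $f=0$.

Let $G$ be a polynomial map on $\Omega$ of degree less than $p$, with formal Jacobian $DG(x)$.
The polynomial $t\mapsto G(x+tu)$ has degree less than $p$ and derivative $DG(x+tu)u$.
Consequently, for every subspace $U$,
\begin{equation}\label{eq:jacobian}
  G\text{ is constant on the cosets of }U
  \iff DG(x)U=0\text{ for all }x\in\Omega.
\end{equation}

Let $V=\Omega^*$ and $V_j=U_j^\perp$. We verify \eqref{eq:hall}. Applying \eqref{eq:jacobian} to
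$\Phi_{i,a}\bmod U_j$ gives $D\Phi_{i,a}(x)U_j\subseteq U_j$ for $j\ne i$. Thus the transposes of
the maps $D\Phi_{i,a}(x)$ belong to $A_i$.

Let $W\subseteq V$ be $A_i$-invariant. Then $U=W^\perp$ is invariant under every
$D\Phi_{i,a}(x)$. By \eqref{eq:jacobian}, each $\Phi_{i,a}$ preserves congruence modulo $U$. So
\eqref{eq:onto} induces a surjection $\Omega/U\to(\Omega/(U+U_i))^r$. Comparing sizes gives
$\dim W\ge r\dim(W\cap V_i)$.

By Lemma~\ref{lem:linear}, $V$ is $2L$-sparse on $B$. By \eqref{eq:jacobian}, the map
$g\mapsto(Dg(x))_{x\in\Omega}$ is an injective morphism from $\cG_B^{p-1}$ to a direct sum of
copies of $V$. Remark~\ref{rem:ext} finishes the proof.
\end{proof}

\subsection{The Lower Bound on Sub-Packetization}

For a set $\cF$ of $d$-ary operations on $\Sigma$, define
\[
  Z(\cF)=\{g\in\cG:\ \langle g;f,\nu_1,\dots,\nu_d\rangle=0
  \text{ for all }f\in\cF\text{ and }\nu_1,\dots,\nu_d\in\cM\}.
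\]
For $B\subseteq I$, let $\cF\circ B$ be the set of $pd$-ary operations $f(f_1,\dots,f_d)$, where
$f\in\cF$ and $f_1,\dots,f_d\in\cP_B$ are $p$-ary operations on disjoint sets of variables. The
space $Z(\cF\circ B)$ can only shrink when $B$ grows.

\begin{lemma}\label{lem:round}
Let $\cF\subseteq\cP_T$ be a set of $d$-ary operations, and let $B\subseteq I\setminus T$. Then
$Z(\cF)\subseteq Z(\cF\circ B)$, and the subsystem $Z(\cF\circ B)/Z(\cF)$ of $\cG/Z(\cF)$ is
$2L$-sparse on $B$.
\end{lemma}

\begin{proof}
Let $\cM_B\subseteq\cM=\cG^*$ be spanned by the functionals
$g\mapsto\langle g;f,\nu_1,\dots,\nu_p\rangle$ with $f\in\cP_B$. Its annihilator is
$\cG_B^{p-1}$. For $0\le s\le d$, let $Z_s$ consist of all $g$ such that
$\langle g;f,\nu_1,\dots,\nu_d\rangle=0$ whenever
\[
  f\in\cF,\qquad \nu_1,\dots,\nu_s\in\cM_B,\qquad \nu_{s+1},\dots,\nu_d\in\cM.
\]
By multilinearity, $Z(\cF)=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_d=Z(\cF\circ B)$.

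Fix $s\ge1$. For each choice of $f\in\cF$, $\nu_1,\dots,\nu_{s-1}\in\cM_B$ and
$\nu_{s+1},\dots,\nu_d\in\cM$, send $g$ to the function
\[
  x_s\longmapsto\sum_{(x_a)_{a\ne s}}g(f(x_1,\dots,x_d))\prod_{a\ne s}\nu_a(x_a).
\]
Together, these choices define a linear map from $\cG$ to a finite direct sum of copies of $\cG$.
Its kernel is $Z_{s-1}$. Each component sends $Z_s$ into $\cG_B^{p-1}$. Each component also sends
$H_i$ into $H_i$ for $i\in B$, because $f$ preserves $K_i$.

We obtain a morphism from $Z_s/Z_0$ to a direct sum of copies of $\cG_B^{p-1}$, with kernel
$Z_{s-1}/Z_0$. The claim follows by induction on $s$, using Lemma~\ref{lem:low} and
Remark~\ref{rem:ext}.
\end{proof}

\begin{lemma}\label{lem:high}
Let $S\subseteq I\setminus T$, and let $\cF\subseteq\cP_T$ be a set of $d$-ary operations with
$d\ge|S|$. Then $\cG/Z(\cF)$ is $L$-sparse on $S$.
\end{lemma}

\begin{proof}
We may assume $|S|>L$. The dual of $Y=\cG/Z(\cF)$ is spanned by the functionals
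$\langle\,\cdot\,;f,\nu_1,\dots,\nu_d\rangle$ with $f\in\cF$. Call $\one_x-\one_y$ an
\emph{$i$-edge} if $x\,K_i\,y$. If some $\nu_a$ is an $i$-edge with $i\in S$, then the functional
vanishes on $H_i$, since $f$ preserves $K_i$.

By Lemma~\ref{lem:join}, the $i$-edges with $i\in R$ span $\cM$ whenever $|R|>L$. Expand $\nu_1$
in edges with indices in $S$. In each resulting term, expand $\nu_2$ in edges whose indices have
not been used in that term. Continue for $|S|-\lfloor L\rfloor$ arguments. This shows that $Y^*$
is spanned by functionals that are each nonzero on at most $L$ of the subspaces $Y_i$, $i\in S$.

Given $W\subseteq Y$, choose $\dim W$ of these functionals that restrict to a basis of $W^*$.
Then $\dim(W\cap Y_i)$ is at most the number of chosen functionals that are nonzero on $Y_i$.
Summing over $i\in S$ proves the lemma.
\end{proof}

Lemma~\ref{lem:round} controls only the indices in $B$. To control the indices that are kept for
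later rounds, we choose $B$ at random and use a leave-one-out argument, as in the theory of
algorithmic stability~\cite{be}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b=\lfloor(k-2)/(2h+1)\rfloor$. We claim that
\begin{equation}\label{eq:goal}
  b\le2r\big(2L+\ln(h+1)\big).
\end{equation}
This is clear if $b=0$ or $|I|=k-2\le rL$. Otherwise, take $p$ and $X$ from
Lemma~\ref{lem:seed}, and put
\[
  \xi=\dim X,\qquad \gamma=\frac{2L+\ln(h+1)}{b}.
\]

We will choose disjoint sets $B_1,\dots,B_h\subseteq I$, each of size less than $2b$. Let $\cF_0$
consist of the identity map, so that $Z(\cF_0)=0$. Put $\cF_a=\cF_{a-1}\circ B_a$ and
$I_a=I\setminus(B_1\cup\dots\cup B_a)$. Then $\cF_a\subseteq\cP_{I\setminus I_a}$ consists of
operations of arity $p^a$. Let $Y_a$ and $Y_{a,i}$ be the images of $X$ and $X\cap H_i$ in
$\cG/Z(\cF_a)$. Let $w_a$ be the average of $\dim Y_{a,i}$ over $i\in I_a$. We maintain the
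inequality
\begin{equation}\label{eq:invariant}
  w_a-\gamma\dim Y_a\ \ge\ \frac\xi r-\gamma\xi-\frac{a\gamma\xi}{h}.
\end{equation}
It holds for $a=0$ by Lemma~\ref{lem:seed}.

\textbf{One round.}
Suppose that \eqref{eq:invariant} holds for some $a<h$. Note that $|I_a|\ge3b$. For
$B\subseteq I_a$, let $W_B$ be the kernel of the map $Y_a\to\cG/Z(\cF_a\circ B)$. These kernels
shrink as $B$ grows, and Lemma~\ref{lem:round} gives
\begin{equation}\label{eq:insample}
  \sum_{i\in B}\dim(W_B\cap Y_{a,i})\le2L\dim W_B.
\end{equation}
Let $z_j$ be the average of $\dim W_B$ over the $j$-subsets of $I_a$, and put
$\kappa_j=z_j+\xi/h$. The numbers $\kappa_j$ are nonincreasing and lie between $\xi/h$ and
$(h+1)\xi/h$. Therefore
\[
  \sum_{j=b}^{2b-1}\frac{z_j-z_{j+1}}{\kappa_j}
  \ \le\ \ln\frac{\kappa_b}{\kappa_{2b}}\ \le\ \ln(h+1).
\]
Fix $j$ with $b\le j<2b$ and $z_j-z_{j+1}\le\kappa_j\ln(h+1)/b$.

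Choose a $j$-subset $B\subseteq I_a$ and then $i\in I_a\setminus B$ uniformly at random. Put
$B'=B\cup\{i\}$. Since $W_{B'}\subseteq W_B$,
\[
  \dim(W_B\cap Y_{a,i})\le\dim(W_{B'}\cap Y_{a,i})+\dim W_B-\dim W_{B'}.
\]
The set $B'$ is a uniform $(j+1)$-subset, and $i$ is a uniform element of $B'$. Thus
\eqref{eq:insample}, applied to $B'$, yields
\[
  \E\dim(W_B\cap Y_{a,i})\ \le\ \frac{2Lz_{j+1}}{j+1}+z_j-z_{j+1}\ \le\ \gamma\kappa_j .
\]
With $B_{a+1}=B$, we have $\E\,w_{a+1}=w_a-\E\dim(W_B\cap Y_{a,i})$ and
$\E\dim Y_{a+1}=\dim Y_a-z_j$. Hence
\[
  \E\,[\,w_{a+1}-\gamma\dim Y_{a+1}\,]\ \ge\ w_a-\gamma\dim Y_a-\frac{\gamma\xi}{h}.
\]
Some choice of $B_{a+1}$ therefore gives \eqref{eq:invariant} for $a+1$.

\textbf{After $h$ rounds.}
We have $|I_h|\ge b$ and $p^h\ge p_0^h\ge k\ge|I_h|$. Lemma~\ref{lem:high}, with $S=I_h$, gives
$w_h\le(L/b)\dim Y_h\le\gamma\dim Y_h$. By \eqref{eq:invariant}, it follows that
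$1/r\le2\gamma$. This is \eqref{eq:goal}.

Finally, $k-2<(2h+1)(b+1)\le3h\,(4rL+2r\ln(h+1)+1)$, so
\[
  L>\frac{k}{12rh}-\frac{\ln(h+1)}2-\frac1{6rh}-\frac1{4r}.
\]
Since $\frac1{6rh}+\frac1{4r}\le\frac5{24}<\frac{\ln2}{2}$, inequality \eqref{eq:main} follows.
\end{proof}

\begin{remark}
The proof uses optimal repair of only $k-2$ nodes, so it covers codes that optimally repair only
their data nodes. It also covers MSR codes that repair from any $d$ helpers, where $k<d<n$:
puncturing to $d+1$ nodes gives \eqref{eq:main} with $d-k+1$ in place of $r$.
\end{remark}

\subsection{The Lower Bound on Avg-Min Repair Bandwidth}

\begin{proof}[Proof of Corollary~\ref{cor:bw}]
Fix a scheme of minimum bandwidth for each node. Suppose that helper $j$ sends $\ell/r+e_{ij}$
symbols to node $i$, where $e_{ij}$ is an integer. Call the ordered pair $(i,j)$ \emph{heavy} if
$e_{ij}\ge1$, and let $t_i$ be the number of heavy pairs with first entry $i$.

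We first show that $\sum_je_{ij}\ge t_i/2$. This is clear if no $e_{ij}$ is negative. Otherwise,
the $r$ smallest values $e_{ij}$ include a negative one, and their sum is nonnegative by
\eqref{eq:inject}. One of them is therefore positive, and so are the remaining $n-1-r$ values.
Since $\ell\ge r$, the definition of $k_0$ gives $k\ge k_0>12r$. Hence
$n-1-r\ge(n-1)/2\ge t_i/2$.

Now choose any $n_0=k_0+r$ nodes and fix the packets of the other $k-k_0$ nodes. The result is an
$(n_0,k_0)$ MDS code that inherits the repair schemes. By Theorem~\ref{thm:main} it is not MSR,
so the chosen nodes contain a heavy pair. Averaging over all choices shows that at least a
fraction $1/n_0^2$ of the $n(n-1)$ ordered pairs are heavy. Therefore
\[
  \frac1n\sum_i\beta_i\ \ge\ \frac{(n-1)\ell}{r}+\frac1{2n}\sum_it_i
  \ \ge\ (n-1)\left(\frac\ell r+\frac1{2n_0^2}\right).\qedhere
\]
\end{proof}

\section{MSR Codes with Near-Optimal Sub-Packetization}\label{sec:tight}

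The upper bounds come from a known family of linear codes.

\begin{theorem}[Ye and Barg~\cite{yebarg}]\label{thm:yb}
For all $n>r\ge2$ and every prime power $q\ge r\lceil n/r\rceil$, there is a linear $(n,n-r)$ MSR
array code over $\F_q$ with sub-packetization $r^{\lceil n/r\rceil}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
If $p\ge k$, then $h=1$, and \eqref{eq:main} gives the lower bound. If $p\ge k+2r$, then
Theorem~\ref{thm:yb} applies with $q=p$. The upper bound follows because
$\lceil n/r\rceil\le k/r+2$.
\end{proof}

In an MSR code, $|\Sigma|$ is an $r$-th power. Hence $\ell^*\ge r$, and
Corollary~\ref{cor:tight} gives $\log_r\ell^*=\Theta(1+k/r)$ with absolute implied constants.

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
Every alphabet satisfies $\log_2|\Sigma|\ge\ell$ and $h\le\lceil\log_2k\rceil$, so
\eqref{eq:main} gives the lower bound. For the upper bound, apply Theorem~\ref{thm:yb} with
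$q=2^{\lceil\log_2(k+2r)\rceil}$. A packet then has at most
$r^{k/r+2}\lceil\log_2(k+2r)\rceil$ bits.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

High-rate MSR codes need large packets even when encoding and repair are arbitrary functions.
Over large prime fields, linear constructions are optimal among all codes up to a constant factor
in the exponent. Over every finite alphabet, packets of polynomially many bits are impossible
when the number of parity nodes is fixed and at least two.

Three questions remain. First, can the factor $h$ be removed from \eqref{eq:main}? It enters
because \eqref{eq:jacobian} fails for polynomials of degree $p$, which limits each round to a
factor $p$ in degree. Second, the exact constant in the exponent is unknown. For linear codes,
Alrabiah and Guruswami conjectured that $k\le(r+1)\log_r\ell+O(1)$~\cite{ag}. Third,
Lemma~\ref{lem:structure} uses exact equality in the cut-set bound. It remains open whether
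nonlinear codes can come within a factor $1+\varepsilon$ of that bound with much smaller packets
than linear codes need.

\end{document}
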